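\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Exact law of accelerated expansion]{Exact law and second order terms for the accelerated expansion of the epidemic region in a nonlocal model with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an epidemic model with nonlocal diffusion, a nonlocal reaction term and two free boundaries. For diffusion kernels comparable to $|x|^{-\alpha}$, $1<\alpha\le 2$, Du, Ni and Wang found the rate of accelerated spreading up to constant factors. They conjectured that an exact constant exists and depends on the reaction kernel $K$. We show that the free boundaries asymptotically obey an explicit ordinary differential equation, and we characterize the kernels for which this holds for all values of the expansion coefficient. This settles the conjecture: the constant need not exist, we determine exactly when it does, and it is then independent of $K$. For power tails we also locate the level sets behind the free boundaries and compute the next term in the rate, which does depend on $K$. For $\alpha=2$ this term is of order $t\ln\ln\ln t$.
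\end{abstract}

\maketitle

\section{Introduction}

Wang and Du \cite{WD1,WD2} described the spatial spread of cholera-like diseases by the free boundary problem
\begin{equation}\label{1}
\begin{cases}
\displaystyle u_t=d_1\int_{g(t)}^{h(t)}J_1(x-y)u(y,t)\rd y-d_1u-a_{11}u+a_{12}\int_{g(t)}^{h(t)}K(x-y)v(y,t)\rd y,\\[3mm]
\displaystyle v_t=d_2\int_{g(t)}^{h(t)}J_2(x-y)v(y,t)\rd y-d_2v-a_{22}v+G(u),\\[3mm]
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\int_{h(t)}^{\infty}\big[J_1(x-y)u(x,t)+\rho J_2(x-y)v(x,t)\big]\rd y\rd x,\\[3mm]
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\int^{g(t)}_{-\infty}\big[J_1(x-y)u(x,t)+\rho J_2(x-y)v(x,t)\big]\rd y\rd x,\\[3mm]
u=v=0\ \mbox{ for } x\in\{g(t),h(t)\},\\
h(0)=-g(0)=h_0,\quad (u,v)(\cdot,0)=(u_0,v_0),
\end{cases}
\end{equation}
where $t>0$ and the first two equations hold for $g(t)<x<h(t)$. Here $u$ and $v$ are the densities of the infectious agents and of the infective humans, and $[g(t),h(t)]$ is the epidemic region. All parameters are positive. The functions $u_0,v_0\in C([-h_0,h_0])$ are positive in $(-h_0,h_0)$ and vanish at $\pm h_0$. Throughout the paper we assume:
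\begin{itemize}
\item[$(G1)$] $G\in C^2([0,\infty))$, $G(0)=0$ and $G'>0$;
\item[$(G2)$] $G(z)/z$ is strictly decreasing, and its limit at infinity is less than $a_{11}a_{22}/a_{12}$;
\item[{\bf (J)}] $J_1,J_2,K$ are bounded, continuous, even probability densities, positive at $0$.
\end{itemize}

We also assume that $R_0:=a_{12}G'(0)/(a_{11}a_{22})>1$. The underlying model of Capasso and Paveri-Fontana \cite{CP},
\begin{equation}\label{ode}
U'=f(U),\qquad f(u,v):=\big(-a_{11}u+a_{12}v,\ -a_{22}v+G(u)\big),
\end{equation}
then has a unique positive equilibrium $U^*=(u^*,v^*)$, which attracts all positive solutions. The growth rate of \eqref{ode} at the origin is
\[
\lambda:=\tfrac12\Big[-(a_{11}+a_{22})+\sqrt{(a_{11}-a_{22})^2+4a_{12}G'(0)}\Big]>0 .
\]

By \cite{WD1}, problem \eqref{1} has a unique global solution, with $U:=(u,v)$ nonnegative. Either the epidemic vanishes, or {\bf spreading} happens, which means that
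\[
-g(t),\,h(t)\to\infty\quad\mbox{and}\quad U(\cdot,t)\to U^*\mbox{ locally uniformly in $\R$ as } t\to\infty .
\]
The second alternative occurs whenever $h_0$ is large. By \cite{WD2}, the spreading speed is finite if and only if
\begin{itemize}
\item[{\bf (J1)}] $\displaystyle\int_0^\infty x\,[J_1(x)+J_2(x)]\rd x<\infty$.
\end{itemize}

We write $a\sim b$ if $a/b\to1$, and $a\approx b$ if $a/b$ lies between two positive constants for large values of the variable. A function $J$ satisfies $(\mathbf P_\alpha)$ if $J(x)\approx|x|^{-\alpha}$. Put
\[
\gamma_\alpha(t):=t^{1/(\alpha-1)}\ \mbox{ for }1<\alpha<2,\qquad \gamma_2(t):=t\ln t .
\]
Our starting point is the following theorem of Du, Ni and Wang.

\medskip
\noindent{\bf Theorem A} \cite{DNW}. {\it Suppose that one of $J_1,J_2$ satisfies $(\mathbf P_\alpha)$ with $\alpha\in(1,2]$, and that the other is bounded by a constant multiple of it. If spreading happens, then $-g(t),\,h(t)\approx\gamma_\alpha(t)$.}
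\medskip

Remark (v) in the introduction of \cite{DNW} conjectures that, under these hypotheses, $-g(t),h(t)\sim c_\alpha\gamma_\alpha(t)$ for a constant $c_\alpha>0$ which depends on $K$. Exact constants are known for the scalar Fisher--KPP counterpart of \eqref{1} introduced in \cite{CDLL}. For that problem Du and Ni sharpened their estimates of \cite{DN1} as follows.

\medskip
\noindent{\bf Theorem B} \cite{DN2}. {\it Consider the scalar problem, with positive equilibrium $1$ and an even kernel $J(x)\sim\Lambda|x|^{-\alpha}$, $\alpha\in(1,2]$. If spreading happens, then $-g(t),h(t)\sim c_\alpha\gamma_\alpha(t)$, where}
\begin{equation}\label{calpha}
c_\alpha:=\Big(\frac{2^{2-\alpha}\mu\Lambda}{2-\alpha}\Big)^{1/(\alpha-1)}\ \mbox{ for }1<\alpha<2,\qquad c_2:=\mu\Lambda .
\end{equation}

The paper \cite{DN2} also treats $J(x)\sim\Lambda|x|^{-1}(\ln|x|)^{-\beta}$. Chen, Du and Ni \cite{CDN} recently proved the analogue of Theorem B for the fractional Laplacian. Li and Wang \cite{LW} obtained rates up to constants for a related epidemic model, allowing logarithmic factors in the kernels. All these results concern the leading order, for kernels with a prescribed form of tail.

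The purpose of this paper is to find the leading order law without prescribing the tail, and then to go beyond the leading order. Define
\[
T_i(r):=\int_r^\infty J_i,\qquad T:=u^*T_1+\rho v^*T_2,\qquad F(r):=\int_0^rT,\qquad N:=\tfrac13(J_1+J_2+K).
\]
Thus $F(r)$ is the flux through one end of an interval of length $r$ on which $U\equiv U^*$. The relevant condition on the kernels turns out to be
\begin{itemize}
\item[{\bf (N)}] $\displaystyle\lim_{r\to\infty}\int_0^r e^{\epsilon y/F(r)}N(y)\rd y=\infty$ for every $\epsilon>0$.
\end{itemize}

\begin{theorem}\label{th1}
Suppose that {\bf (J1)} fails.
\begin{itemize}
\item[(i)] If {\bf (N)} holds and spreading happens, then, as $t\to\infty$,
\begin{equation}\label{law}
h'(t)\sim-g'(t)\sim\mu F\big(h(t)-g(t)\big).
\end{equation}
Moreover, $-g(t)\sim h(t)$, $\int_1^{2h(t)}\rd r/F(r)\sim2\mu t$, and $U(x,t)\to U^*$ uniformly for $|x|\le(1-\delta)h(t)$, for every $\delta\in(0,1)$.
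\item[(ii)] If {\bf (N)} fails, there is $\mu_0>0$, independent of the initial data, such that for $\mu>\mu_0$ no spreading solution satisfies \eqref{law}.
\end{itemize}
\end{theorem}

Let $H(t)$ be the solution of
\[
H'=\mu F(2H),\qquad H(0)=1/2 .
\]

\begin{theorem}\label{th2}
Suppose that $J_1+J_2$ satisfies $(\mathbf P_\alpha)$ with $\alpha\in(1,2]$, and that spreading happens. Then
\[
-g(t)\sim h(t)\sim H(t),\qquad -g'(t)\sim h'(t)\sim H'(t),\qquad H(t)\approx\gamma_\alpha(t).
\]
The limit of $h(t)/\gamma_\alpha(t)$ exists if and only if, for some $\Lambda>0$,
\begin{equation}\label{Freg}
F(r)\sim\frac{\Lambda r^{2-\alpha}}{(\alpha-1)(2-\alpha)}\ \mbox{ when }\alpha<2,\qquad F(r)\sim\Lambda\ln r\ \mbox{ when }\alpha=2 .
\end{equation}
In that case the limit is the constant $c_\alpha$ in \eqref{calpha}, which does not depend on $K$.
\end{theorem}

For the finer results we assume in addition that
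\begin{equation}\label{kappa}
S(r):=\int_r^\infty N\approx r^{-\kappa}\quad\mbox{for some }\kappa>0 .
\end{equation}
In the setting of Theorem \ref{th2}, this forces $\kappa\le\alpha-1$. It holds with $\kappa=\alpha-1$ if $K(x)=O(|x|^{-\alpha})$, and with $\kappa=\alpha'-1$ if $K$ satisfies $(\mathbf P_{\alpha'})$, $1<\alpha'<\alpha$. Put
\[
d(x,t):=\min\{h(t)-x,\ x-g(t)\},\qquad w(t):=\frac\kappa\lambda H'(t)\ln H'(t).
\]

\begin{theorem}\label{th3}
Assume the hypotheses of Theorem \ref{th2} and \eqref{kappa}. Then for every $\delta\in(0,1)$,
\[
\lim_{t\to\infty}\ \sup_{0\le d(x,t)\le(1-\delta)w(t)}|U(x,t)|=0,\qquad
\lim_{t\to\infty}\ \sup_{d(x,t)\ge(1+\delta)w(t)}|U(x,t)-U^*|=0 .
\]
\end{theorem}

\begin{theorem}\label{th4}
Let $\alpha\in(1,2]$ and $\kappa_*:=(\alpha-1)(2-\alpha)$. Suppose that, for some $\beta>\kappa_*$ and $\Lambda_1,\Lambda_2\ge0$,
\[
J_i(x)=\Lambda_i|x|^{-\alpha}+O(|x|^{-\alpha-\beta})\ \mbox{ as }|x|\to\infty,\qquad\Lambda:=u^*\Lambda_1+\rho v^*\Lambda_2>0 .
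\]
Suppose also that \eqref{kappa} holds, that $\Delta:=a_{11}a_{22}-a_{12}G'(u^*)>0$, and that spreading happens.
\begin{itemize}
\item[(a)] If $\alpha=2$, then
\[
-g(t),\,h(t)=\mu\Lambda\,t\Big[\ln t-\ln\ln\ln t+\ln\frac{2\lambda}{\kappa}-1+o(1)\Big].
\]
\item[(b)] If $\alpha<2$ and $\kappa\ge\kappa_*$, then
\begin{gather*}
-g(t),\,h(t)=c_\alpha t^{\frac1{\alpha-1}}\Big[1-(B_1+o(1))\Big(\frac{\ln t}t\Big)^{2-\alpha}\Big],\\
B_1:=\frac1{(\alpha-1)^2}\Big(\frac{\kappa(2-\alpha)}{2\lambda(\alpha-1)^2}\Big)^{2-\alpha}.
\end{gather*}
\item[(c)] If $\alpha<2$, $\kappa<\kappa_*$ and $\int_r^\infty K\sim kr^{-\kappa}$ with $k>0$, then
\begin{gather*}
-g(t),\,h(t)=c_\alpha t^{\frac1{\alpha-1}}\Big[1-(B_2+o(1))\,t^{-\frac\kappa{\alpha-1}}\Big],\qquad
B_2:=\frac{(2-\alpha)\Gamma}{(\alpha-1-\kappa)\Lambda(2c_\alpha)^\kappa},\\
\Gamma:=\frac{a_{12}v^*k}{\Delta}\big[a_{22}\Lambda_1+\rho G'(u^*)\Lambda_2\big]\int_0^1\xi^{1-\alpha}\big[\xi^{-\kappa}+(1-\xi)^{-\kappa}\big]\rd\xi .
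\end{gather*}
\end{itemize}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item[(i)] Condition {\bf (N)} is mild. Since $F(r)=o(r)$, restricting the integral to $[r/2,r]$ shows that {\bf (N)} follows from
\begin{equation}\label{suff}
\lim_{r\to\infty}\frac{F(r)}r\ln\int_{r/2}^rN=0 .
\end{equation}
This holds for every $K$ if $J_1+J_2\approx|x|^{-\alpha}(\ln|x|)^a$ with $\alpha\in(1,2]$, or if $J_1+J_2\approx|x|^{-1}(\ln|x|)^{-b}(\ln\ln|x|)^a$ with $b>1$. It therefore covers the accelerating tails considered in \cite{DN1,DN2,DNW,LW}. Example \ref{ex1} shows that {\bf (N)} can fail.
\item[(ii)] Theorem \ref{th2} settles the conjecture of \cite{DNW}. The constant exists, for instance, when $u^*J_1+\rho v^*J_2\sim\Lambda|x|^{-\alpha}$; this special case is the expected analogue of Theorem B. It need not exist under the hypotheses of Theorem A, as Example \ref{ex2} shows.
\item[(iii)] To our knowledge, results like Theorems \ref{th1}, \ref{th3} and \ref{th4} have not been obtained even for the scalar problem. In (a) and (b) of Theorem \ref{th4}, the correction comes from the almost empty layer of width $w(t)$ behind the free boundary. In (c) it comes from the agents which $K$ carries out of the whole epidemic region.
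\item[(iv)] Condition $(G2)$ gives $\Delta\ge0$. The strict inequality says that $U^*$ is linearly stable for \eqref{ode}, and it is automatic if $G$ is concave.
\item[(v)] The upper bound in \eqref{law} is the usual flux estimate of \cite{DN1,DN2,DNW}, and \cite{LW} explains its use for predicting rates. For the lower bound, those papers construct a global lower solution adapted to the tail. We iterate a local estimate instead. Its mechanism, that a small density deposited by long jumps then grows exponentially, is familiar from the Cauchy problem \cite{CR,G}. Its proof uses a principal sub-eigenfunction in the sense of \cite[Section 2]{DNW}.
\end{itemize}

\section{Local growth and local stability}

Inequalities between vectors are componentwise, and $|\cdot|$ is the maximum norm. The letters $C$ and $\sigma$ denote positive constants which may change from line to line. We extend $U$ by zero outside $[g(t),h(t)]$ and write $L(t):=h(t)-g(t)$. For bounded $Z=(Z_1,Z_2)$ on $\R$ and $b\ge0$, let
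\begin{gather*}
\cL Z:=\big(d_1(J_1*Z_1-Z_1)+a_{12}(K*Z_2-Z_2),\ d_2(J_2*Z_2-Z_2)\big),\\
A(b):=\begin{pmatrix}-a_{11}&a_{12}\\ b&-a_{22}\end{pmatrix}.
\end{gather*}
Then $U_t=\cL U+f(U)$ in the epidemic region, and
\begin{equation}\label{flux}
h'(t)=\mu\int_0^{L(t)}\big[T_1(z)\,u(h(t)-z,t)+\rho\,T_2(z)\,v(h(t)-z,t)\big]\rd z .
\end{equation}
The same formula, with $g(t)+z$ in place of $h(t)-z$, gives $-g'(t)$. Estimates at the left boundary are always obtained by reflection, and we omit their proofs.

Put $A_0:=A(G'(0))$ and fix a vector $\be\ge U^*$ with $A_0\be=\lambda\be$. By $(G2)$,
\begin{equation}\label{kpp}
f(Z)\le A_0Z,\qquad f(\theta Z)\ge\theta f(Z)\qquad\mbox{for }Z\ge0,\ 0\le\theta\le1 .
\end{equation}
Define
\[
\omega(r):=\int_0^\infty\min\{1,y/r\}N(y)\rd y=\frac1r\int_0^rS,\qquad S(r)=\int_r^\infty N .
\]
Then $\omega(r)\to0$ as $r\to\infty$, and $r\omega(r)$ is nondecreasing. If $\chi:\R\to[0,1]$ has Lipschitz constant at most $1/r$, then $|J*\chi-\chi|\le6\omega(r)$ for $J\in\{J_1,J_2,K\}$. Hence, for every positive vector $\zeta$,
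\begin{equation}\label{cut}
\cL(\chi\zeta)\le C_\zeta\,\omega(r)\,\zeta ,
\end{equation}
with $C_\zeta$ independent of $\chi$ and $r$. We use the standard maximum principle in the following form.

\begin{proposition}\label{mp}
Let $Q=\{(x,t):t_0<t\le t_1,\ x\in I(t)\}$, where the open intervals $I(t)$ are nondecreasing in $t$. Let $Z:\R\times[t_0,t_1]\to\R^2$ be bounded, measurable, continuous in $t$, and $C^1$ in $t$ on $Q$. Suppose that $Z\ge0$ outside $Q$, and that $Z_t\ge\cL Z+A(b)Z$ in $Q$ for a bounded function $b\ge0$. Then $Z\ge0$.
\end{proposition}

\begin{proof}
Let $m(t)$ be the supremum of the negative parts of $Z_1,Z_2$ over $\R\times[t_0,t]$. In $Q$ we have $(Z_i)_t+(d_i+a_{ii})Z_i\ge-Cm(t)$. For fixed $x$, integrate this from the time at which $(x,t)$ enters $Q$, when $Z\ge0$. We get $m(t)\le C\int_{t_0}^tm$, so $m\equiv0$.
\end{proof}

Since $f(Z)-f(\tilde Z)=A(b)(Z-\tilde Z)$ with $b$ a mean value of $G'$, the proposition also compares nonnegative upper and lower solutions of $Z_t=\cL Z+f(Z)$. Comparison with a solution of \eqref{ode} gives a constant $M_0$ such that
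\begin{equation}\label{bound}
0\le U\le M_0U^*,\qquad U(x,t)\le(1+o(1))U^*\ \mbox{ as $t\to\infty$, uniformly in }x .
\end{equation}

The next proposition says that an infected interval extends by a length $y$ in a time logarithmic in the probability of a jump longer than $y$.

\begin{proposition}\label{growth}
For every $\epsilon\in(0,1/2)$ there are $R,C_\epsilon\ge1$ with the following property. Suppose that $U\ge U^*/2$ on $[x_-,x_+]\times[t_0,t_0+1]$, and that
\[
0<y<r\le\frac{x_+-x_-}2,\qquad[x_--y,x_++y]\subset[g(t_0),h(t_0)],\qquad p:=\int_y^rN>0 .
\]
Then
\[
U(x,t)\ge(1-\epsilon)U^*\quad\mbox{for }x_--y+R\le x\le x_++y-R,\quad t\ge t_0+C_\epsilon+\frac{1+\epsilon}\lambda\ln\frac1p .
\]
\end{proposition}

\begin{proof}
{\bf Step 1}. A family of lower solutions.

For $\eta>0$ let $f_\eta(P):=f(P)-\eta(d_1P_1+a_{12}P_2,\ d_2P_2)$. The system $P'=f_\eta(P)$ is \eqref{ode} with perturbed coefficients. For small $\eta$ it has a positive equilibrium $U_\eta^*$ attracting all positive solutions, and $U^*_\eta\to U^*$ as $\eta\to0$ by $(G2)$. Fix $\eta$ and $\theta_0>0$ so small that $U_\eta^*\ge(1-\epsilon/2)U^*$ and
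\begin{equation}\label{lin}
f_\eta(\theta\be)\ge\frac\lambda{1+\epsilon}\,\theta\be\quad\mbox{for }0\le\theta\le\theta_0 .
\end{equation}

Choose $l\ge1$ with $\int_{-l}^lJ\ge1-\eta/2$ for $J\in\{J_1,J_2,K\}$. Put $R:=4l/\eta$ and $\phi(x):=(1-|x|/R)_+$. Then $J*\phi\ge(1-\eta)\phi$ for each of the three kernels. For $|x|\ge l$ this holds because $J$ is even and $\phi$ is convex on $[x-l,x+l]$. For $|x|\le l$ it holds because $\phi\ge1-\eta/2$ on that interval.

Together with \eqref{kpp}, this shows that $\underline U:=\phi(x-x_0)P(t)$ satisfies $\underline U_t\le\cL\underline U+f(\underline U)$ for every $x_0$ and every positive solution $P$ of $P'=f_\eta(P)$.

{\bf Step 2}. The density deposited by long jumps.

Let $I:=(x_--y,x_++y)$. For $x\in I$, the interval $[x-x_+,x-x_-]$ contains $[y,r]$ or $[-r,-y]$. Hence $\int_{x_-}^{x_+}N(x-z)\rd z\ge p$, and
\[
(u+v)_t\ge-C(u+v)+\sigma p\quad\mbox{in }I\times(t_0,t_0+1].
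\]
Since $u_t\ge-Cu$ and $v_t\ge-Cv$ in $I\times(t_0,\infty)$, we get $u+v\ge\sigma p$ in $I\times[t_0+1,t_0+2]$. Next, $G(u)\ge\sigma u$ by \eqref{bound}, so $v_t\ge-Cv+\sigma(u+v)$. This gives $v\ge\sigma p$ in $I\times[t_0+2,t_0+3]$.

We may assume that $|I|\ge2R$, as otherwise there is nothing to prove. Then $K*v\ge\sigma p\int_0^1K$ in $I\times[t_0+2,t_0+3]$, and the equation for $u$ yields
\[
U(x,t_0+3)\ge\sigma_0p\,\be\quad\mbox{for }x\in I ,
\]
where $\sigma_0\in(0,\theta_0]$ is independent of $x_\pm,y,r,t_0$.

{\bf Step 3}. Completion of the proof.

Let $(x_0-R,x_0+R)\subset I$, and take $P(t_0+3)=\sigma_0p\,\be$ in Step 1. Proposition \ref{mp} on this interval gives $U(x_0,t)\ge P(t)$ for $t\ge t_0+3$. By \eqref{lin} and comparison for cooperative ordinary differential equations, $P\ge\theta_0\be$ at time
\[
t_0+3+\frac{1+\epsilon}\lambda\ln\frac{\theta_0}{\sigma_0p}.
\]
From then on $P$ lies above the solution starting at $\theta_0\be$. That solution stays above $(1-\epsilon)U^*$ after a time which depends only on $\epsilon$.
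\end{proof}

\begin{proposition}\label{stab}
Let $0<\bar b<a_{11}a_{22}/a_{12}$. There are $C,\nu>0$ with the following property. Let $Q=(x_0-r,x_0+r)\times(t_0,t_0+s]$, and let $Y$ have the regularity required in Proposition \ref{mp}. Suppose that $|Y|\le m$ on $\R\times[t_0,t_0+s]$, and that
\[
|Y_t-\cL Y-A(b)Y|\le m_1\ \mbox{ in $Q$, where }0\le b(x,t)\le\bar b .
\]
Then $|Y(x_0,t_0+s)|\le C\,[m\,\omega(r)+me^{-\nu s}+m_1]$.
\end{proposition}

\begin{proof}
By the Perron--Frobenius theorem, $A(\bar b)\zeta=-\nu\zeta$ for some $\nu>0$ and $\zeta\ge(1,1)$. Put
\[
\overline Y:=\Big[m\min\Big\{1,\frac{|x-x_0|}r\Big\}+me^{-\nu(t-t_0)}+\frac{C_\zeta m\,\omega(r)+m_1}\nu\Big]\zeta .
\]
Since $A(b)\zeta\le-\nu\zeta$, \eqref{cut} gives $\overline Y_t-\cL\overline Y-A(b)\overline Y\ge m_1\zeta$ in $Q$. Outside $Q$ we have $\overline Y\ge m\zeta$. Now apply Proposition \ref{mp} to $\overline Y\pm Y$.
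\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

From now on {\bf (J1)} fails and spreading happens. Thus $F$ is strictly increasing and concave, $F(0)=0$, $F(\infty)=\infty$ and $F(r)=o(r)$. In particular, $F$ is subadditive, and $F(\theta r)\ge\theta F(r)$ for $0\le\theta\le1$. By \eqref{flux} and \eqref{bound},
\begin{equation}\label{upper}
0\le h',-g'\le\mu M_0F(L),\qquad h',-g'\le(1+o(1))\mu F(L).
\end{equation}
We write $\Phi(r):=\int_1^r\rd z/F(z)$.

\subsection{Sufficiency of (N)}

We show that the set where $U$ is close to $U^*$ can move much faster than the free boundaries, and therefore keeps up with them.

\begin{lemma}\label{jump}
Suppose that {\bf (N)} holds, and let $M>0$. For every large $r$ there is $y\in(0,r)$ such that $p:=\int_y^rN>0$ and $y\ge MF(r)\big(1+\ln\frac1p\big)$.
\end{lemma}

\begin{proof}
Put $\theta:=1/(2MF(r))$. If there is no such $y$, then $\int_y^rN\le e^{1-2\theta y}$ for all $y\in(0,r)$. Hence
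\[
\int_0^re^{\theta y}N(y)\rd y=\int_0^rN+\int_0^r\theta e^{\theta y}\Big(\int_y^rN\Big)\rd y\le\frac12+e .
\]
By {\bf (N)}, this is impossible for large $r$.
\end{proof}

\begin{lemma}\label{track}
Suppose that {\bf (N)} holds. Let $\epsilon\in(0,1/4)$, and define $r(\ell)$ by $F(r(\ell))=\epsilon F(\ell)$. Then, for all large $t$,
\[
U(x,t)\ge(1-\epsilon)U^*\quad\mbox{whenever }d(x,t)\ge2r(L(t)).
\]
\end{lemma}

\begin{proof}
{\bf Step 1}. Choice of the length and duration of a step.

The function $r(\ell)$ increases to infinity, and $r(\ell)\le\epsilon\ell$. Take $R,C_\epsilon$ from Proposition \ref{growth}, and let $C_1:=\max\{C_\epsilon,2/\lambda\}$. Apply Lemma \ref{jump} with $M=8\mu M_0C_1/\epsilon$ and $r=r(\ell)$. For all $\ell$ beyond some $\ell_0$, we obtain $y(\ell)$ and $p(\ell)$ such that, with $\tau(\ell):=C_1\big(1+\ln\frac1{p(\ell)}\big)\ge1$,
\begin{equation}\label{step}
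2R\le8\mu M_0F(\ell)\tau(\ell)\le y(\ell)<r(\ell).
\end{equation}

{\bf Step 2}. An auxiliary interval.

Fix $s_0$ with $L(s_0)>\ell_0$. Since spreading happens, there is $t_0\ge s_0$ such that $U\ge(1-\epsilon)U^*$ on $[g(s_0),h(s_0)]\times[t_0,\infty)$. For $t\ge t_0$ put
\[
s(t):=\min\{t,\ s_0+2(t-t_0)\},\qquad(\hat g,\hat h,\hat L)(t):=(g,h,L)(s(t)).
\]
Then $[\hat g(t),\hat h(t)]\subset[g(t),h(t)]$, with equality for $t\ge2t_0$. By \eqref{upper}, the endpoints $\hat g,\hat h$ move with speed at most $2\mu M_0F(\hat L)$.

Define inductively $\ell_n:=\hat L(t_n)$, $(r_n,y_n,\tau_n):=(r,y,\tau)(\ell_n)$ and $t_{n+1}:=t_n+\tau_n$. Then $t_n\to\infty$. As long as $\hat L\le2\ell_n$, each endpoint has speed at most $4\mu M_0F(\ell_n)\le y_n/(2\tau_n)$. Since $y_n<\ell_n$, it follows that $\hat L<2\ell_n$ on $[t_n,t_{n+1}]$, and
\begin{equation}\label{move}
\hat h(t_{n+1})-\hat h(t_n)\le y_n/2,\qquad\hat g(t_n)-\hat g(t_{n+1})\le y_n/2 .
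\end{equation}

{\bf Step 3}. The induction.

Let $I_n:=[\hat g(t_n)+r_n,\hat h(t_n)-r_n]$. We claim that $U\ge(1-\epsilon)U^*$ on $I_n\times[t_n,\infty)$. This is true for $n=0$. Suppose that it is true for some $n$. We have $|I_n|\ge2r_n$, and the $y_n$-neighbourhood of $I_n$ lies in $[g(t_n),h(t_n)]$. By Proposition \ref{growth}, $U\ge(1-\epsilon)U^*$ on the closed $(y_n-R)$-neighbourhood of $I_n$ for all $t\ge t_{n+1}$. This neighbourhood contains $I_{n+1}$, by \eqref{step}, \eqref{move} and $r_{n+1}\ge r_n$. The claim follows.

Finally, let $t\in[t_n,t_{n+1}]$ and $t\ge2t_0$. The endpoints of $I_n$ are within distance $r_n+y_n/2\le2r(L(t))$ of $g(t)$ and $h(t)$, respectively. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Let $r=r(L(t))$ be as in Lemma \ref{track}. For large $t$, \eqref{flux} and subadditivity give
\[
h',-g'\ge\mu(1-\epsilon)\big[F(L-2r)-F(2r)\big]\ge\mu(1-\epsilon)\big[F(L)-4F(r)\big]=\mu(1-\epsilon)(1-4\epsilon)F(L).
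\]
Since $\epsilon$ is arbitrary, this and \eqref{upper} prove \eqref{law}. Integration gives $-g\sim h$ and $\Phi(L(t))\sim2\mu t$. As $\Phi$ is increasing and concave, $2h\sim L$ implies $\Phi(2h)\sim\Phi(L)$. The convergence of $U$ follows from Lemma \ref{track}, $r(L)\le\epsilon L$ and \eqref{bound}.
\end{proof}

\subsection{Necessity of (N)}

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
There are $\epsilon,C_0>0$ and $\ell_n\to\infty$ such that
\[
\int_0^{\ell_n}e^{\theta_ny}N(y)\rd y\le C_0,\qquad\theta_n:=\epsilon/F(\ell_n).
\]
Suppose that a spreading solution satisfies \eqref{law}. For large $n$, define $s_n<t_n$ by $L(s_n)=\ell_n/2$ and $L(t_n)=\ell_n$. On $[s_n,t_n]$ we have $L'\ge\mu F(L)\ge\mu F(\ell_n)/2$ and $h'=(\frac12+o(1))L'$. Hence
\begin{equation}\label{times}
t_n-s_n\le\frac{\ell_n}{\mu F(\ell_n)},\qquad h(t_n)-h(s_n)\sim\frac{\ell_n}4 .
\end{equation}

Let $\Omega:=[g(t_n),h(t_n)]$ and
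\[
\overline U(x,t):=M_0\,e^{B(t-s_n)-\theta_n(x-h(s_n))}\,\mathbf 1_\Omega(x)\,\be .
\]
For $x\in\Omega$ and $J\in\{J_1,J_2,K\}$ we have $\int_\Omega J(x-y)e^{-\theta_ny}\rd y\le6C_0e^{-\theta_nx}$. We can therefore fix $B>0$, independent of $n$, $\mu$ and the initial data, such that $\overline U_t\ge\cL\overline U+A_0\overline U$ for $x\in\Omega$. Moreover, $\overline U\ge U$ at $t=s_n$ and outside the epidemic region. By \eqref{kpp} and Proposition \ref{mp}, $U\le\overline U$ for $s_n\le t\le t_n$.

Let $\mu>\mu_0:=8B/\epsilon$. If $n$ is large and $x\ge h(t_n)-\ell_n/9$, then \eqref{times} gives $x-h(s_n)\ge\ell_n/8$ and
\[
|U(x,t_n)|\le C\exp\Big\{\Big(\frac B\mu-\frac\epsilon8\Big)\frac{\ell_n}{F(\ell_n)}\Big\}\longrightarrow0 .
\]
By \eqref{flux} and \eqref{bound},
\[
h'(t_n)\le\mu\big[F(\ell_n)-F(\ell_n/9)\big]+o(F(\ell_n))\le\big(\tfrac89+o(1)\big)\mu F(\ell_n).
\]
This contradicts \eqref{law}.
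\end{proof}

\begin{example}\label{ex1}
Let $\chi(x):=(1-|x|)_+$, $x_0:=0$, $x_n:=3^{n^2}$ for $n\ge1$, and
\[
J_1(x)=J_2(x)=K(x):=\sum_{n\ge0}2^{-n-2}\big[\chi(x-x_n)+\chi(x+x_n)\big].
\]
Then {\bf (J)} holds and {\bf (J1)} fails. For $\ell_n:=x_n-1$ we have $F(\ell_n)\ge u^*2^{-n-2}\ell_n$, so $(x_{n-1}+1)/F(\ell_n)\to0$. Since $N=0$ on $[x_{n-1}+1,\ell_n]$, condition {\bf (N)} fails.

Now keep $J_1,J_2$, but take $K\approx|x|^{-3}$. For $x_n\le r\le x_{n+1}$ we have $F(r)\le C(x_{n-1}+1+2^{-n}r)\le C2^{-n}r$ and $\ln r\le Cn^2$, so \eqref{suff} holds. Thus, for lacunary diffusion kernels, $K$ can decide whether \eqref{law} is valid.
\end{example}

\subsection{Kernels with power bounds}

\begin{proof}[Proof of Theorem \ref{th2}]
We have $F(r)\approx r^{2-\alpha}$ if $\alpha<2$, $F(r)\approx\ln r$ if $\alpha=2$, and $\int_{r/2}^rN\ge\sigma r^{1-\alpha}$ for large $r$. So \eqref{suff} holds and Theorem \ref{th1}(i) applies. In both cases $\Phi(r)\approx r/F(r)$. Since $\Phi(2H(t))=2\mu t$, this gives
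\begin{equation}\label{Hrate}
H(t)\approx tH'(t),\qquad H(t)\approx\gamma_\alpha(t).
\end{equation}
It also shows that the derivative of $\ln\Phi$ with respect to $\ln r$ is bounded below by a positive constant for large $r$. Hence $\Phi(L)\sim\Phi(2H)$ implies $L\sim2H$. By concavity $F(L)\sim F(2H)$, and the first assertions follow.

If \eqref{Freg} holds, then
\begin{equation}\label{Phireg}
\Phi(r)\sim\frac{2-\alpha}\Lambda r^{\alpha-1}\ \mbox{ when }\alpha<2,\qquad\Phi(r)\sim\frac r{\Lambda\ln r}\ \mbox{ when }\alpha=2 ,
\end{equation}
and $\Phi(2H)=2\mu t$ gives $H\sim c_\alpha\gamma_\alpha$. Conversely, suppose that $H/\gamma_\alpha$ has a limit. This limit is positive and finite, so $\Phi(2H)=2\mu t$ gives \eqref{Phireg} for some $\Lambda>0$. For $a>1$, concavity yields
\[
\frac{\Phi(ar)-\Phi(r)}{(a-1)r}\le\frac1{F(r)}\le\frac{\Phi(r)-\Phi(r/a)}{(1-1/a)r}.
\]
Multiply by $r/\Phi(r)$, let $r\to\infty$, and then let $a\to1$. We get $1/F(r)\sim(\alpha-1)\Phi(r)/r$, which is \eqref{Freg}.
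\end{proof}

\begin{example}\label{ex2}
Take $J_1=J_2$. If $\alpha<2$, let $J_1$ be a multiple of $|x|^{-\alpha}(2+\sin\ln|x|)$ for large $|x|$. Integrating twice, we see that $r^{\alpha-2}F(r)$ is a nonconstant periodic function of $\ln r$, up to $o(1)$. If $\alpha=2$, use $|x|^{-2}(2+\sin\ln\ln|x|)$ instead. Then
\[
\frac{F(r)}{\ln r}=C\Big[2+\frac{\sin\ln\ln r-\cos\ln\ln r}2\Big]+o(1).
\]
In both cases Theorem A applies, but $h(t)/\gamma_\alpha(t)$ has no limit, whatever $K$ is.
\end{example}

\section{Proof of Theorems \ref{th3} and \ref{th4}}

In this section the hypotheses of Theorem \ref{th3} are in force. They follow from those of Theorem \ref{th4}. Write $c(t):=H'(t)$, an increasing function. By \eqref{Hrate}, for large $t$,
\begin{equation}\label{scales}
H\approx tc,\qquad\ln H\approx\ln t\le Cc,\qquad\ln c\le C\ln t,\qquad w\le CH\,\frac{\ln t}t .
\end{equation}
If $0<s=o(t)$, then $H(t)-H(t-s)\le sc(t)=o(H(t))$, and so $c(t-s)\sim c(t)$. Theorem \ref{th2} therefore gives
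\begin{equation}\label{incr}
h(t)-h(t-s)\sim g(t-s)-g(t)\sim sc(t)\quad\mbox{when }0<s=o(t).
\end{equation}
By \eqref{kappa}, for large $r$ we have $\omega(r)\le Cr^{-\kappa}$ if $\kappa<1$, and $\omega(r)\le Cr^{-1}\ln r$ if $\kappa=1$.

\subsection{The layer behind the free boundaries}

Theorem \ref{th3} is a consequence of the next two lemmas.

\begin{lemma}\label{empty}
Let $\delta\in(0,1)$. For large $t$, $|U(x,t)|\le c(t)^{-\kappa\delta/3}$ whenever $d(x,t)\le(1-\delta)w(t)$.
\end{lemma}

\begin{proof}
Fix a large $t$, and put $c=c(t)$, $s:=(1-\frac\delta2)\frac\kappa\lambda\ln c$ and $t_0:=t-s$. Let $\chi$ equal $1$ on $(-\infty,h(t_0)]$, vanish on $[h(t_0)+c,\infty)$, and be linear in between. By \eqref{cut},
\[
\overline U(x,t'):=M_0e^{\lambda(t'-t_0)}\big[\chi(x)+C_{\be}\,\omega(c)(t'-t_0)\big]\be
\]
satisfies $\overline U_{t'}\ge\cL\overline U+A_0\overline U$. By \eqref{kpp} and Proposition \ref{mp}, $U\le\overline U$ for $t_0\le t'\le t$. Thus, for $x\ge h(t_0)+c$,
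\[
|U(x,t)|\le Cs\,e^{\lambda s}\omega(c)\le C(\ln c)^2c^{-\kappa\delta/2}\le c^{-\kappa\delta/3}.
\]
By \eqref{incr}, $h(t)-h(t_0)-c\sim(1-\frac\delta2)w(t)$, which proves the lemma.
\end{proof}

\begin{lemma}\label{full}
Let $\delta>0$. Then $U(x,t)\to U^*$ as $t\to\infty$, uniformly for $d(x,t)\ge(1+\delta)w(t)$.
\end{lemma}

\begin{proof}
By \eqref{kappa} we can fix $\eta\in(0,1/4)$ such that $S(r/2)\le\frac12S(\eta r)$ for large $r$. Call a function $y(t)$, defined for large $t$, {\it admissible} if it increases to infinity, $y\le\eta H$, and $U(x,t)\to U^*$ uniformly for $d(x,t)\ge y(t)$.

{\bf Step 1}. We show that if $y$ is admissible and $a>1$, then $a\frac\kappa\lambda c\ln y$ is admissible.

By \eqref{scales}, the new function increases to infinity and is $o(H)$. Fix $a'\in(1,a)$ and any $\epsilon\in(0,1/2)$ with $1+\epsilon<a'$. For large $t$ put
\[
s:=a'\frac\kappa\lambda\ln y(t)=O(\ln t),\qquad t_0:=t-s,\qquad[x_-,x_+]:=[g(t_0)+y(t),\,h(t_0)-y(t)].
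\]
For $(x,t')\in[x_-,x_+]\times[t_0,t_0+1]$ we have $d(x,t')\ge y(t)\ge y(t')$, so $U\ge U^*/2$ there. Moreover, $x_+-x_-\ge H(t)$ and
\[
p:=\int_{y(t)}^{H(t)/2}N\ge\frac12S(y(t))\ge\sigma y(t)^{-\kappa}.
\]
Hence $s\ge C_\epsilon+\frac{1+\epsilon}\lambda\ln\frac1p$ for large $t$. Proposition \ref{growth} gives $U(\cdot,t)\ge(1-\epsilon)U^*$ on $[g(t_0)+R,h(t_0)-R]$. By \eqref{incr}, this interval contains every $x$ with $d(x,t)\ge a\frac\kappa\lambda c(t)\ln y(t)$. In view of \eqref{bound}, Step 1 is complete.

{\bf Step 2}. We apply Step 1 three times.

The function $y_0:=\eta H$ is admissible by Theorems \ref{th1} and \ref{th2}. Therefore so are
\[
y_1:=\frac{2\kappa}\lambda c\ln y_0,\qquad y_2:=\frac{2\kappa}\lambda c\ln y_1,\qquad y_3:=\Big(1+\frac\delta2\Big)\frac\kappa\lambda c\ln y_2 .
\]
By \eqref{scales}, $y_1\le Cc^2$. Hence $y_2\le Cc\ln c$, and $y_3\le(1+\delta)w$ for large $t$.
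\end{proof}

\subsection{The loss of flux}

From now on we assume the hypotheses of Theorem \ref{th4}. Let $W:=U^*-U$ on $\R$. In the epidemic region,
\begin{equation}\label{W}
W_t=\cL W+A(b)W,\qquad b:=\int_0^1G'\big(u+\theta(u^*-u)\big)\rd\theta .
\end{equation}
Fix $\bar b$ with $G'(u^*)<\bar b<a_{11}a_{22}/a_{12}$. By Lemma \ref{full}, $b\to G'(u^*)$ uniformly on $\{d\ge2w\}$. In particular, $b\le\bar b$ on this set for large $t$.

\begin{lemma}\label{bulk}
There are $M\ge8$ and $C>0$ such that, for large $t$,
\[
|W(x,t)|\le C\omega(d(x,t))\quad\mbox{whenever }d(x,t)\ge Mw(t).
\]
\end{lemma}

\begin{proof}
Let $d=d(x,t)\ge8w(t)$, $c=c(t)$ and $s:=\eta d/c$. Since $d\le L(t)\le Ctc$, we can fix $\eta\in(0,1/8]$ so that $s\le t/2$. During $[t-s,t]$ each free boundary moves by at most $2cs\le d/4$. Thus $d(x',t')\ge d/2\ge2w(t')$ for $|x'-x|\le d/4$ and $t-s\le t'\le t$. Proposition \ref{stab} and \eqref{W} give
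\[
|W(x,t)|\le C\big[\omega(d/4)+e^{-\nu\eta d/c}\big],
\]
and $\omega(d/4)\le4\omega(d)$.

Choose $M\ge8$ with $\nu\eta M\kappa/\lambda\ge2$. For large $t$, the function $z\mapsto\nu\eta z/c-\ln z$ is increasing on $[Mw,\infty)$, and it is positive at $Mw$ because $\ln w\sim\ln c$. Hence $e^{-\nu\eta d/c}\le1/d\le\omega(d)/\omega(1)$ when $d\ge Mw$.
\end{proof}

Define $E_\pm(t)$ by
\begin{equation}\label{Edef}
h'=\mu\,[F(L)-E_+],\qquad-g'=\mu\,[F(L)-E_-].
\end{equation}
By \eqref{flux},
\begin{equation}\label{E}
E_+(t)=\int_0^{L}\big[T_1(z)W_1(h-z,t)+\rho\,T_2(z)W_2(h-z,t)\big]\rd z .
\end{equation}
Note that $T_i(z)\le Cz^{1-\alpha}$ for all $z>0$.

\begin{lemma}\label{loss1}
If $\kappa\ge\kappa_*$, and in particular if $\alpha=2$, then $E_\pm=F(w)+o(w^{2-\alpha})$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/2)$ and split the integral \eqref{E} into five parts. The constants in the $O$-terms below do not depend on $\delta$.

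By Lemma \ref{empty}, the interval $(0,(1-\delta)w)$ contributes
\[
F((1-\delta)w)+O\big(c^{-\kappa\delta/3}F(w)\big)=F(w)+O(\delta w^{2-\alpha})+o(w^{2-\alpha}).
\]
Here we used $F(w)\le Cw^{2-\alpha}\ln w$ and $\ln w\sim\ln c$. The interval $((1-\delta)w,(1+\delta)w)$ contributes $O(\delta w^{2-\alpha})$. By Lemma \ref{full}, $((1+\delta)w,Mw)$ contributes $o(w^{2-\alpha})$. The interval $(L-Mw,L)$ contributes $O(wL^{1-\alpha})=o(w^{2-\alpha})$.

It remains to consider $(Mw,L-Mw)$. Since the $T_i$ are nonincreasing, Lemma \ref{bulk} bounds the absolute value of its contribution by
\[
C\int_{Mw}^{L/2}z^{1-\alpha}\omega(z)\rd z .
\]
If $\alpha=2$, this tends to zero, because the integrand is integrable at infinity. If $\alpha<2$, then $\omega(z)\le Cz^{-\kappa_*}$ and $c\approx L^{2-\alpha}$. So the last expression is at most
\[
CL^{2-\alpha-\kappa_*}=CL^{(2-\alpha)^2}\le Cc^{2-\alpha}=o(w^{2-\alpha}).
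\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{loss2}
In case {\rm (c)} of Theorem \ref{th4}, $E_\pm\sim\dfrac\Gamma{\alpha-1}L^{2-\alpha-\kappa}$.
\end{lemma}

\begin{proof}
Note that $\kappa<\kappa_*<\min\{\alpha-1,2-\alpha\}$. Put
\[
\psi(\xi):=a_{12}v^*k\big[\xi^{-\kappa}+(1-\xi)^{-\kappa}\big],\qquad\bq=(q_1,q_2):=\Delta^{-1}\big(a_{22},G'(u^*)\big),
\]
so that $A(G'(u^*))\bq=(-1,0)$.

{\bf Step 1}. We prove that, for fixed $\xi\in(0,1)$,
\begin{equation}\label{profile}
\lim_{t\to\infty}L(t)^\kappa\,W\big(h(t)-\xi L(t),t\big)=\psi(\xi)\bq .
\end{equation}

In this step $g,h,L$ are evaluated at a fixed large time $t$. Put $x_0:=h-\xi L$, $r:=L/\ln L$ and $p:=\psi(\xi)L^{-\kappa}$. We consider times $t'\in[t-\sqrt t,t]$. By \eqref{scales} and \eqref{incr}, $w=o(r)$, and the free boundaries move by $o(r)$ during this period. Lemma \ref{bulk} therefore gives
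\begin{equation}\label{two}
|W(z,t')|\le Cr^{-\kappa}\ \mbox{ for }g+r\le z\le h-r,\qquad|W(z,t')|\le CL^{-\kappa}\ \mbox{ for }|z-x_0|\le2r ,
\end{equation}
where $C$ may depend on $\xi$.

Write $W-p\bq=Y+V$, where $Y:=(W-p\bq)\mathbf 1_{\{|z-x_0|\le2r\}}$. Then $|Y|\le CL^{-\kappa}$. Let $|x-x_0|<r$. The function $V$ is bounded and vanishes on $[x-r,x+r]$, so
\[
|J_i*V_i|(x,t')\le Cr^{1-\alpha}=o(L^{-\kappa}),\qquad i=1,2 .
\]
To evaluate $K*V_2$, observe that the assumption on the tail of $K$ gives, uniformly in $x$,
\[
a_{12}v^*\int_{\R\setminus[g,h]}K(x-z)\rd z\sim p,\qquad a_{12}v^*\int_{\R\setminus[g+r,h-r]}K(x-z)\rd z\sim p .
\]
Outside $[g,h]$ we have $V_2=v^*+o(1)$, so this set contributes $p+o(L^{-\kappa})$ to $a_{12}K*V_2$. Subtracting the two relations shows that $[g,g+r]\cup[h-r,h]$ contributes $o(L^{-\kappa})$. By \eqref{two}, $[g+r,h-r]$ contributes $O(r^{-2\kappa})=o(L^{-\kappa})$. Hence
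\[
\cL V(x,t')=(p,0)+o(L^{-\kappa}).
\]
On the other hand, $pA(b)\bq=-(p,0)+o(L^{-\kappa})$. Since $\cL$ annihilates constants, \eqref{W} becomes
\[
Y_{t'}=\cL Y+A(b)Y+o(L^{-\kappa}),\quad\mbox{uniformly for }|x-x_0|<r,\ t-\sqrt t<t'\le t .
\]
Proposition \ref{stab} now gives $Y(x_0,t)=o(L^{-\kappa})$, which is \eqref{profile}.

{\bf Step 2}. Passage to the limit in \eqref{E}.

The intervals $(0,Mw)$ and $(L-Mw,L)$ contribute
\[
O(w^{2-\alpha})=O\big(L^{2-\alpha-\kappa_*}(\ln L)^{2-\alpha}\big)=o(L^{2-\alpha-\kappa}).
\]
On the rest of $(0,L)$, put $z=\xi L$. By Lemma \ref{bulk}, the integrand multiplied by $L^{\alpha-1+\kappa}$ is bounded in absolute value by $C\xi^{1-\alpha}\psi(\xi)$, which is integrable on $(0,1)$. By \eqref{profile}, it converges pointwise to
\[
\frac{\Lambda_1q_1+\rho\Lambda_2q_2}{\alpha-1}\,\xi^{1-\alpha}\psi(\xi).
\]
The lemma follows by dominated convergence.
\end{proof}

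\subsection{Expansion of $h(t)$ and $-g(t)$}

\begin{proof}[Proof of Theorem \ref{th4}]
Condition \eqref{Freg} holds, so $L\sim2H\sim2c_\alpha\gamma_\alpha$.

{\bf Case (a)}. Here $T(z)=\Lambda z^{-1}+O(z^{-1-\beta})$ with $\beta>0$, and $c\sim\mu\Lambda\ln t$. Therefore $L/w\sim2\lambda t/(\kappa\ln\ln t)$. By \eqref{Edef} and Lemma \ref{loss1},
\[
h',-g'=\mu\int_w^LT+o(1)=\mu\Lambda\Big[\ln t-\ln\ln\ln t+\ln\frac{2\lambda}\kappa\Big]+o(1).
\]
The derivative of $t(\ln t-\ln\ln\ln t-1)$ is $\ln t-\ln\ln\ln t+o(1)$, so integration gives (a).

{\bf Cases (b) and (c)}. Define
\begin{align*}
\vartheta(t)&:=B_1(t^{-1}\ln t)^{2-\alpha},&m&:=2-\alpha&&\mbox{in case (b)},\\
\vartheta(t)&:=B_2t^{-\kappa/(\alpha-1)},&m&:=\kappa/(\alpha-1)&&\mbox{in case (c)}.
\end{align*}
In both cases $0<m<1$, and we claim that
\begin{equation}\label{ratio}
E_\pm/F(L)\sim(\alpha-1)(1-m)\,\vartheta .
\end{equation}
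In case (c) this follows from Lemma \ref{loss2} and \eqref{Freg}. In case (b), Lemma \ref{loss1} gives $E_\pm/F(L)\sim(w/L)^{2-\alpha}$. Since $c=\mu F(2H)\sim H/((\alpha-1)t)$ and $\ln c\sim\frac{2-\alpha}{\alpha-1}\ln t$, we have
\[
\frac wL\sim\frac{\kappa(2-\alpha)}{2\lambda(\alpha-1)^2}\,\frac{\ln t}t ,
\]
and \eqref{ratio} follows again.

Because $\kappa_*<\min\{\beta,2-\alpha\}$, the assumption on the $J_i$ yields
\[
F(L)=\frac{\Lambda L^{2-\alpha}}{(\alpha-1)(2-\alpha)}\big[1+O(L^{-\kappa_*})\big],\qquad L^{-\kappa_*}\approx t^{-(2-\alpha)}=o(\vartheta).
\]
Adding the two equations in \eqref{Edef} and using \eqref{ratio}, we obtain
\[
\frac{\rm d}{{\rm d}t}\Big(\frac L2\Big)^{\alpha-1}=c_\alpha^{\alpha-1}\big[1-(1+o(1))(\alpha-1)(1-m)\vartheta\big].
\]
Since $\int_2^t\vartheta\sim t\vartheta(t)/(1-m)\to\infty$, it follows that
\[
L/2=c_\alpha t^{\frac1{\alpha-1}}\big[1-(1+o(1))\vartheta\big].
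\]
Finally, $(h+g)'=\mu(E_--E_+)=o\big(t^{\frac1{\alpha-1}-1}\vartheta\big)$. As $\frac1{\alpha-1}>m$, this gives $h+g=o\big(t^{\frac1{\alpha-1}}\vartheta\big)$. Hence $h$ and $-g$ have the same expansion as $L/2$, and the proof is complete.
\end{proof}

\end{document}
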